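\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of compactness for free boundary CMC surfaces]{A Short Proof of Compactness for Free Boundary CMC Surfaces with Bounded Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aiex and Hong proved that connected embedded free boundary CMC surfaces with bounded mean curvature, area and topology subconverge smoothly away from finitely many points, with one sheet when the limit is not minimal. We give a short proof whose only analytic input is linear elliptic theory. It needs neither their bound on the boundary length nor their assumption that the ambient boundary is convex.
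\end{abstract}

\maketitle

\section{Introduction}

A surface $\Sigma$ in a Riemannian $3$-manifold $N$ is a free boundary constant mean curvature (CMC) surface if its mean curvature vector has constant length, $\partial\Sigma\subset\partial N$, and $\Sigma$ meets $\partial N$ orthogonally along $\partial\Sigma$. A limit of embedded surfaces of this kind need not be embedded: a neck can pinch off and leave two sheets that touch with opposite mean curvature vectors.

Aiex and Hong \cite{AH} found the CMC counterpart of the compactness theorems of Choi--Schoen \cite{CS} and Fraser--Li \cite{FL} for minimal surfaces. We give a simpler proof of their result, in the following form.

\begin{maintheorem}
Let $N$ be a compact Riemannian $3$-manifold whose boundary has mean curvature $H_{\partial N}>H_0$ with respect to the inward normal. Let $\Sigma_i\subset N$ be compact connected embedded free boundary CMC surfaces such that
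\begin{enumerate}[(a)]
\item their mean curvatures satisfy $|H_i|\leq H_0$;
\item their genera, numbers of boundary components and areas are bounded.
\end{enumerate}
Then a subsequence converges to a smooth properly almost embedded free boundary CMC surface $\Sigma$, locally graphically in every $C^k$ away from a finite set $\Gamma\subset\Sigma$. If $\Sigma$ is minimal, it is properly embedded. If it is not minimal, the convergence is $1$-sheeted away from $\Gamma$.
\end{maintheorem}

The boundary of $N$ may be empty. The statement contains \cite[Theorem 5.1]{AH}, which also assumes a bound on $\length(\partial\Sigma_i)$ and, for the last assertion, that $A^{\partial N}>0$.

We begin as in \cite{AH,CS,W}: the Gauss--Bonnet theorem bounds the total curvature, and point picking then bounds the curvature away from a finite set. Boundary points are reduced to interior points by the familiar device of reflection (compare \cite{GJ}). The simplification lies in the two remaining steps, which take up most of \cite{AH}.

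The first is to extend the limit across $\Gamma$. In \cite{AH}, following White \cite{W} and Ambrozio--Carlotto--Sharp \cite{ACS}, one classifies the tangent cones and proves their uniqueness by constructing a free boundary CMC foliation; see Sun \cite{Su} for closed surfaces. We show instead, by integration by parts, that the average of the unit normal over the curve at distance $t$ from the singular point converges as $t\to0$. The ingredients are classical: White's Morse theory argument, the monotonicity formula, and the fact that the Gauss map is anticonformal up to a mean curvature term. The last fact also underlies Simon's H\"older estimate for the normal \cite{Si} and Rivi\`ere's work on Willmore surfaces \cite{R}.

The second is the $1$-sheeted convergence. For separating surfaces this is easy, since consecutive sheets face in opposite directions; see Zhou--Zhu \cite[Theorem 2.11]{ZZ}, and Saturnino \cite{Sa} for a related use of intersection numbers. The general case was treated by Bourni--Sharp--Tinaglia \cite[\S4]{BST} in closed manifolds, and \cite{AH} adapts their method. Both combine local separation arguments with the connectedness of $\Sigma_i$, and both rely on a barrier construction. In \cite{AH} it serves to exclude two nested necks: one solves a minimization problem between the necks and applies curvature estimates for stable surfaces to the solution. Our main observation is that \emph{nested necks need not be excluded}. Number the layers of $\Sigma_i$ near each sheet of $\Sigma$ from back to front. A signed intersection count shows that a neck can only join layers with the same number. Since $\Sigma_i$ is connected, only one number occurs.

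As a result the proof uses no foliations, barriers, stability or geometric measure theory, and no result of \cite{AH}.

Section 2 sets up the reflection and proves two local lemmas. Section 3 contains the curvature estimate, Section 4 removes the singularities, and Section 5 proves the theorem.

\section{Preliminaries}

Throughout, $(N,g)$ and $H_0$ are as in Theorem \ref{main}, and mean curvature means the trace of the second fundamental form. Comparing second derivatives at a point of contact shows that
\begin{equation}\label{proper}
\text{no $C^2$ surface in $N$ with $|\vec H|\leq H_0$ has an interior point on $\partial N$.}
\end{equation}

\begin{definition}
Let $0\leq H\leq H_0$. An \emph{$H$-surface} is a smooth immersed surface in $N$, not necessarily compact, with $|\vec H|\equiv H$, whose boundary lies in $\partial N$ and which meets $\partial N$ orthogonally. A \emph{sheet} is an embedded $H$-surface. A compact $H$-surface is \emph{properly almost embedded} if near each point of $N$ it is a finite union of sheets, any two of which lie to one side of each other.
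\end{definition}

A \emph{chart at $p$} is a coordinate system with $p=0$ and $g_{jk}(0)=\delta_{jk}$, smooth up to the edge of its domain. If $p\notin\partial N$, its image is a ball $B_\rho\subset\real^3$ with $\rho\leq1$. If $p\in\partial N$, its image is $B_\rho\cap\{x_1\geq0\}$ and the coordinates are Fermi coordinates: $x_1$ is the distance to $\partial N$ and $g_{1k}=\delta_{1k}$.

\begin{definition}
Let $\Sigma_i\to\Sigma$ in Hausdorff distance. The convergence is \emph{locally graphical in every $C^k$} away from $\Gamma$ if each $q\in\Sigma\setminus\Gamma$ has a coordinate neighbourhood in which, for large $i$, $\Sigma_i$ is a union of a fixed number of disjoint graphs over a disc or half-disc, whose smooth limits are the sheets of $\Sigma$ through $q$. It is \emph{$1$-sheeted} if each sheet is the limit of exactly one graph.
\end{definition}

By the inverse function theorem one may equally take graphs over the sheets themselves, as in \cite{AH}.

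In a boundary chart, $\partial_1$ is normal to the \emph{mirror} $\{x_1=0\}$ both for $g$ and for the Euclidean metric. So, after a rotation about the $x_1$-axis, an $H$-surface $\Sigma$ is given near a boundary point by $x_3=u(x_1,x_2)$ with $\partial_1u=0$ on $\{x_1=0\}$. The even extension of $u$ is $C^{2,1}$. Hence $\Sigma$ and its mirror image join to form a $C^{2,1}$ surface without boundary in $B_\rho$, the \emph{double} $\hat\Sigma$. In an interior chart we put $\hat\Sigma=\Sigma$.

We write $n$, $A$, $h$ for the \emph{Euclidean} unit normal, second fundamental form and mean curvature of $\hat\Sigma$, and $A^\Sigma$ for the second fundamental form with respect to $g$. Let $\Xi$ be the difference between the Levi-Civita and Euclidean connections, and let $\kappa=(g^{jk}n_jn_k)^{1/2}$. Then $\kappa A^\Sigma=A+n\cdot\Xi$ on $T\Sigma$. Since $g_{jk}=\delta_{jk}+O(|x|)$, this identity and its $g$-trace give
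\begin{equation}\label{compare}
|A|\leq C(1+|A^\Sigma|),\qquad |h|\leq C(1+|x||A|).
\end{equation}
For the graph of a function $u(y)$ over a disc in any plane, the trace reads
\begin{equation}\label{pde}
a^{jk}(y,u,\partial u)\,\partial_{jk}u+b(y,u,\partial u)=\pm H,
\end{equation}
with the plus sign if $\vec H$ points upwards. Here $a^{jk}$ is a positive multiple of the inverse of the induced metric, $b=\kappa^{-1}n\cdot\tr_{T\Sigma}\Xi$, and both are smooth in their arguments.

The mirror image satisfies \eqref{pde} for the reflected metric. The two sets of coefficients agree where $\hat\Sigma$ meets the mirror, because the reflection fixes $g$ and $n$ there. Thus on the double, too, the coefficients are continuous, H\"older or Lipschitz functions of $y$ whenever $\partial u$ is, with corresponding bounds.

We use three facts about uniformly elliptic linear equations on a disc, with $0<\alpha<1$.
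\begin{enumerate}[(E1)]
\item If $a^{jk},f\in C^{l,\alpha}$, then a $C^{2,\alpha}$ solution of $a^{jk}\partial_{jk}u=f$ is $C^{l+2,\alpha}$ on smaller discs, with a bound depending only on the data and $\sup|u|$. The same holds on half-discs if $\partial_1u=0$ on $\{x_1=0\}$; see \cite[Chapter 6]{GT} and \cite{ADN}.
\item A $W^{2,2}$ solution of that equation is locally $C^{1,\alpha}$ if $a^{jk},f$ are continuous, and locally $C^{2,\alpha}$ if they are $C^{0,\alpha}$; see \cite[Lemma 9.16, Theorem 9.19]{GT}.
\item Let $L$ have bounded coefficients. If $w$ is $C^2$ on a closed disc, $Lw\geq0$ and $w<0$ inside, and $w=0$ at a boundary point, then $\partial w\neq0$ at that point. This is Hopf's lemma \cite[Lemma 3.4]{GT}.
\end{enumerate}

\begin{lemma}\label{graph}
For each chart there are $c,C>0$ with the following property. Let $\Sigma$ be a compact embedded $H$-surface, $z\in\hat\Sigma$ and $B_\lambda(z)\subset B_\rho$. If $|A|\leq1/\lambda$ on $\hat\Sigma\cap B_\lambda(z)$, then a neighbourhood of $0$ in $\lambda^{-1}(\hat\Sigma-z)$ is the graph, over the disc of radius $c$ in its tangent plane, of a function with $\|u\|_{C^{2,1/2}}\leq C$.
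\end{lemma}

\begin{proof}
The normal of the dilated surface turns with at most unit speed, so that surface contains a graph with bounded $C^2$ norm over a disc of fixed radius $2c$ (see \cite[Lemma 2.4]{CM}). The coefficients of the dilated equation \eqref{pde} are then uniformly Lipschitz, and (E1) applies.
\end{proof}

The next lemma is a form of the usual maximum principle for CMC surfaces (compare \cite[\S2]{ZZ}).

\begin{lemma}\label{touch}
Let $W,W'$ be sheets through $p$, with the same $H$, which are tangent at all their common points. Write them in a chart at $p$ as graphs $x_3=u$ and $x_3=u'$ over their tangent plane, with $\vec H_W$ pointing upwards if $H>0$.
\begin{enumerate}[(i)]
\item If $\vec H_W(p)=\vec H_{W'}(p)$, in particular if $H=0$, then $u=u'$ near $0$.
\item Otherwise $u\geq u'$ near $0$, with strict inequality on a dense set.
\end{enumerate}
\end{lemma}

\begin{proof}
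Let $w=u-u'$, extended evenly if $p\in\partial N$. Subtracting the equations \eqref{pde} gives a linear elliptic operator $L$ with bounded coefficients such that $Lw=0$ in case (i) and $Lw=2H>0$ in case (ii). By hypothesis $w(0)=0$, and $\partial w=0$ wherever $w=0$.

Suppose that $w(y)<0$ for some $y$ close to $0$. The largest disc about $y$ on which $w<0$ has a zero of $w$ on its boundary, contradicting (E3). So $w\geq0$ near $0$. In case (i) the same applies to $-w$. In case (ii), $w$ cannot vanish on an open set because $Lw>0$.
\end{proof}

\section{Curvature estimate}

A single estimate will show both that $\Gamma$ is finite and that the curvature of the limit is $o(1/|x|)$ near $\Gamma$. It is proved by the point picking argument of \cite{CS}.

\begin{theorem}\label{curvature}
Let $\Sigma_i$ be compact embedded $H_i$-surfaces with $\sup_i\int_{\Sigma_i}(1+|A^{\Sigma_i}|^2)<\infty$. Then a subsequence has the following property. For every chart and every $\delta\in(0,1)$ there is $t>0$ such that, for each $s\in(0,t)$ and all large $i$,
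\[
|x||A|\leq\delta\quad\text{on }\hat\Sigma_i\cap\{s\leq|x|\leq t\}.
\]
\end{theorem}

\begin{proof}
Choose the subsequence so that the measures $(1+|A^{\Sigma_i}|^2)\,d\area$ converge weakly to a finite measure $\mu$ on $N$. By \eqref{compare},
\[
\limsup_{i\to\infty}\int_{\hat\Sigma_i\cap\{s/2\leq|x|\leq2t\}}|A|^2\leq C\mu(\{0<|x|\leq2t\}),
\]
and the right side tends to $0$ with $t$. It therefore suffices to find $\varepsilon>0$, depending only on $\delta$ and the chart, such that $|x||A|(x)>\delta$ at a point $x\in\hat\Sigma_i\cap B_{\rho/2}$ forces $\int_{\hat\Sigma_i\cap B_{|x|/2}(x)}|A|^2\geq\varepsilon$.

Let $\sigma$ be the distance to the boundary of $B_{|x|/2}(x)$. Let $z$ maximize $\sigma|A|$ on the part of $\hat\Sigma_i$ in this ball, and put $\lambda=\delta/(4|A|(z))$. Since $\sigma(z)|A|(z)>\delta/2$, we have $\lambda<\sigma(z)/2$. On $B_\lambda(z)$ it follows that $\sigma\geq\sigma(z)/2$, and hence $|A|\leq2|A|(z)\leq1/\lambda$.

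The graph given by Lemma \ref{graph} has $|A|=\delta/4$ at its centre. By the $C^{2,1/2}$ bound, it has $|A|\geq\delta/8$ over a disc whose radius depends only on $\delta$ and the chart. As $\int|A|^2$ is invariant under dilation, this gives $\varepsilon$.
\end{proof}

\section{Removable singularities}

We first show that the normal has a limit at the singular point. Because of the reflection, this is a statement about surfaces without boundary in Euclidean space.

\begin{proposition}\label{normal}
Let $S$ be a $C^2$ surface without boundary, properly immersed in $B_\rho\setminus\{0\}$. Suppose that $h$ is bounded, $\int_S|A|^2<\infty$, and $|x||A|\to0$ as $x\to0$. Then, after decreasing $\rho$, $S$ is a finite union of annuli. On each of them $n$ has a limit and $x\cdot n/|x|\to0$ as $x\to0$.
\end{proposition}

\begin{proof}
Let $r=|x|$, $f=r^2/2$ and $\delta(t)=\sup_{r\leq t}r|A|$. We may assume $\delta\leq1/2$. All derivatives below are taken on $S$.

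\emph{Step 1: the annuli.} For a unit tangent vector $v$,
\[
\Hess f(v,v)=1+(x\cdot n)A(v,v)\geq1-\delta(r).
\]
So every critical point of $r$ is a nondegenerate local minimum. As $t$ increases, the compact level set $\{r=t\}$ gains a circle at each critical point and undergoes no other change. Hence only finitely many critical points lie below a given level, and after decreasing $\rho$ there are none. Then $S$ is a finite union of annuli. Fix one of them, $E$. It is foliated by closed curves $\gamma_t=E\cap\{r=t\}$, $0<t<\rho$, of length $\ell(t)$. Put $\eta=\nabla r/|\nabla r|$ and $\tau=n\times\eta$.

Along a gradient line of $r$ we have $\frac{d}{dr}|\nabla f|^2=2r\Hess f(\eta,\eta)$. Integrating from $r=0$ and using $|\nabla f|=r|\nabla r|$, we get
\[
\frac{(x\cdot n)^2}{r^2}=1-|\nabla r|^2\leq\delta(r).
\]
Thus $x\cdot n/r\to0$ and $|\nabla r|\geq1/2$.

The unit tangent of $\gamma_t$ is $\tau=n\times x/|n\times x|$, where $|n\times x|\geq t/2$ and $|\partial_\tau(n\times x)|\leq t|A|+1\leq2$. So $\gamma_t$ has curvature at most $4/t$. A closed curve has total curvature at least $2\pi$, and therefore $\ell(t)\geq t$.

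\emph{Step 2: monotonicity.} Let $\theta(t)=\int_{\gamma_t}|\nabla\log r|$, which lies between $\ell(t)/(2t)$ and $\ell(t)/t$. We have
\[
\theta(t)-\theta(s)=\int_{E\cap\{s<r<t\}}\Delta\log r,\qquad
\Delta\log r=\frac{2-2|\nabla r|^2+h\,x\cdot n}{r^2}\geq-\frac Cr.
\]
By the coarea formula $\theta'\geq-C\theta$, so $e^{Ct}\theta(t)$ is nondecreasing. Hence $\theta(t)$ has a finite limit as $t\to0$, which is at least $1/2$, and $\ell(t)\leq Ct$. It follows that $1/r$ is integrable on $E$, and so is the negative part of $\Delta\log r$. Since $\theta$ is bounded, $\Delta\log r\in L^1(E)$.

\emph{Step 3: the average normal.} Let $m(t)=\int_{\gamma_t}n\,|\nabla\log r|$. The divergence theorem and the coarea formula give
\begin{equation}\label{average}
m(t)-m(s)=\int_{E\cap\{s<r<t\}}n\,\Delta\log r+\int_s^t\Big(\frac1\sigma\int_{\gamma_\sigma}\partial_\eta n\Big)\,d\sigma.
\end{equation}
From $\partial_vn=-A(v,\eta)\eta-A(v,\tau)\tau$ we obtain
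\[
\partial_\eta n=n\times\partial_\tau n-h\eta.
\]
Since $\gamma_\sigma$ is closed, $\int_{\gamma_\sigma}\partial_\tau n=0$. In $\int_{\gamma_\sigma}n\times\partial_\tau n$ we may therefore subtract from the first factor its value at one point of $\gamma_\sigma$. The oscillation of $n$ on $\gamma_\sigma$ is at most $\int_{\gamma_\sigma}|A|$, so the Cauchy--Schwarz inequality yields
\[
\frac1\sigma\Big|\int_{\gamma_\sigma}\partial_\eta n\Big|
\leq\frac1\sigma\Big(\int_{\gamma_\sigma}|A|\Big)^2+C\,\frac{\ell(\sigma)}\sigma
\leq C\int_{\gamma_\sigma}|A|^2+C.
\]
This is integrable in $\sigma$, because $\int_E|A|^2<\infty$. Both terms on the right of \eqref{average} thus converge as $s\to0$, so $m$ has a limit at $0$.

Finally, $m(t)/\theta(t)$ is a weighted average of $n$ over $\gamma_t$, and the oscillation of $n$ there is at most $\ell(t)\delta(t)/t\to0$. Hence $n$ has a limit.
\end{proof}

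\begin{theorem}\label{removable}
Let $M$ be an $H$-surface properly immersed in a punctured neighbourhood of $p\in N$. Suppose that distinct points of $M$ with the same image have opposite nonzero mean curvature vectors. Suppose also that, in a chart at $p$, $\int_{\hat M}|A|^2<\infty$ and $|x||A|\to0$ as $x\to0$. Then, near $p$, $M$ consists of finitely many sheets through $p$, each with the point $p$ removed.
\end{theorem}

\begin{proof}
By \eqref{compare}, Proposition \ref{normal} applies to $\hat M$ near $0$. Let $E$ be one of the annuli and $n_0$ its limit normal. Decrease $\rho$ so that $n\cdot n_0>0$ and $|x\cdot n_0|\leq|x|/2$ on $E$. The signed $g$-mean curvature with respect to the side of $n$ is constant on $E$, so $n$ would take opposite values at a double point. Hence $E$ is embedded.

The orthogonal projection $\pi:E\to n_0^\perp$ is a local diffeomorphism with $|x|/2\leq|\pi(x)|\leq|x|$. Over a small punctured disc it is therefore proper, hence a finite covering. The covering is trivial, since the points of each fibre are ordered by height. It has degree one, since each $E\cap B_t$ is connected. So near $0$, $E\cup\{0\}$ is the graph of a function $u\in C^1$ with $u(0)=0$ and $\partial u(0)=0$. The bound on $\int|A|^2$ gives $u\in W^{2,2}$.

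Suppose first that $p\notin\partial N$. Then $u$ solves \eqref{pde} almost everywhere, with continuous coefficients. By (E2), $u\in C^{1,\alpha}$. The coefficients are then H\"older, so $u\in C^{2,\alpha}$, and (E1) shows that $u$ is smooth.

Suppose next that $p\in\partial N$ and that $E$ meets the mirror arbitrarily close to $0$. Then $n_0\perp\partial_1$ and $E$ is its own mirror image, so $u$ is even in $x_1$. The same argument gives $u\in C^{2,\alpha}$, and (E1) shows that $u$ is smooth on $\{x_1\geq0\}$, with $\partial_1u=0$ on $\{x_1=0\}$.

In the remaining case, $E$ or its mirror image lies in $\{x_1>0\}$ near $0$. Extend $g$ smoothly across $\partial N$ and apply the first case. This gives a smooth surface in $N$ with $p$ as an interior point, contradicting \eqref{proper}.
\end{proof}

\section{Compactness Theorem}

\begin{theorem}\label{main}
Let $N$ be a compact Riemannian $3$-manifold whose boundary has mean curvature $H_{\partial N}>H_0$ with respect to the inward normal. Let $\Sigma_i\subset N$ be compact connected embedded free boundary CMC surfaces such that
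\begin{enumerate}[(a)]
\item their mean curvatures satisfy $|H_i|\leq H_0$;
\item their genera, numbers of boundary components and areas are bounded.
\end{enumerate}
Then a subsequence converges to a smooth properly almost embedded free boundary CMC surface $\Sigma$, locally graphically in every $C^k$ away from a finite set $\Gamma\subset\Sigma$. If $\Sigma$ is minimal, it is properly embedded. If it is not minimal, the convergence is $1$-sheeted away from $\Gamma$.
\end{theorem}

\begin{proof}
Let $\nu$ be the outward unit normal of $\partial N$. For every vector field $X$, the first variation formula reads
\begin{equation}\label{variation}
\int_{\Sigma_i}\big(\divergence_{\Sigma_i}X+g(\vec H,X)\big)=\int_{\partial\Sigma_i}g(X,\nu).
\end{equation}
Taking $X$ to extend $\nu$ gives $\length(\partial\Sigma_i)\leq C\area(\Sigma_i)$. By orthogonality, the geodesic curvature $k_g$ of $\partial\Sigma_i$ is bounded by $|A^{\partial N}|$. The Gauss equation and the Gauss--Bonnet theorem now give
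\begin{equation}\label{total}
\int_{\Sigma_i}|A^{\Sigma_i}|^2=\int_{\Sigma_i}\big(H_i^2+2K_N(T\Sigma_i)\big)+2\int_{\partial\Sigma_i}k_g-4\pi\chi(\Sigma_i)\leq C,
\end{equation}
where $K_N$ is the sectional curvature of $N$.

Pass to a subsequence such that Theorem \ref{curvature} holds, $|H_i|\to H$, and $\Sigma_i$ converges in Hausdorff distance to a compact connected set $\Sigma$. Let $\Gamma\subset\Sigma$ be the set of points having no neighbourhood on which the $|A^{\Sigma_i}|$ are uniformly bounded. By Theorem \ref{curvature}, $\Gamma$ has no accumulation point in $N$, so it is finite.

The set $\Sigma$ is not a single point $p$. Otherwise we could take $X=\sum x_j\partial_j$ in a chart at $p$, which is tangent to $\partial N$, and \eqref{variation} would give $(2+o(1))\area(\Sigma_i)=0$. Being connected, $\Sigma$ is therefore the closure of $\Sigma\setminus\Gamma$.

\begin{claim}\label{convergence}
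For a subsequence, $\Sigma\setminus\Gamma$ is the image of an $H$-surface $M$ properly immersed in $N\setminus\Gamma$, and the convergence is locally graphical in every $C^k$ away from $\Gamma$. Distinct points of $M$ with the same image have opposite nonzero mean curvature vectors.
\end{claim}

In a small ball about a point of $N\setminus\Gamma$, Lemma \ref{graph} makes every point of $\hat\Sigma_i$ the centre of a graph of fixed radius with bounded $C^{2,1/2}$ norm. Choose a maximal set of centres whose mutual intrinsic distances are at least half this radius. The corresponding graphs cover the part of $\hat\Sigma_i$ in the ball, even after their radii are halved, and the area bound limits their number. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that these graphs converge in $C^2$, in each of countably many balls covering $N\setminus\Gamma$. Two limit graphs never meet transversally, because $\hat\Sigma_i$ is embedded.

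Fix $q\in\Sigma\setminus\Gamma$ and recentre the chart at $q$ by an affine map. The limit graphs through $q$ have a common tangent plane $P$. So in a small cylinder about $q$, for large $i$, $\hat\Sigma_i$ is a union of graphs over a disc in $P$, each converging to a graph through $q$. Any two of them are disjoint or equal, by embeddedness. Countably many such cylinders cover $\Sigma\setminus\Gamma$, so after another diagonal argument we may take the graphs to be disjoint and fixed in number.

If $q\in\partial N$, these graphs meet the mirror at points accumulating at $q$. Otherwise a limit graph or its mirror image would violate \eqref{proper}. Hence $\partial_1\in P$. The reflection then preserves the order of the graphs by height, so each graph is even in $x_1$. Now (E1) gives smooth convergence in $N$, at interior and boundary points alike, and the limits are sheets.

By Lemma \ref{touch}(i), two of these sheets coincide near any common point at which their mean curvature vectors agree. Their lifts $x\mapsto(x,\vec H(x))$ thus form an embedded surface $M\subset TN$, and the projection of $M$ to $N$ is the required immersion. This proves Claim \ref{convergence}.

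\begin{claim}\label{structure}
$\Sigma$ is a compact $H$-surface. Near each $p\in\Sigma$, in a suitable chart, it is either a single graph $x_3=u^+$, or the union of two graphs $x_3=u^\pm$ with $u^+\geq u^-$ and $u^+>u^-$ on a dense set. Here $u^\pm$ and $\partial u^\pm$ vanish at $0$. The second case requires $H>0$. If $H>0$, then $\vec H$ points upwards on the graph of $u^+$ and downwards on that of $u^-$.
\end{claim}

Let $p\in\Gamma$. In a chart at $p$, Theorem \ref{curvature} gives $|x||A|\to0$ on $\hat M$, while \eqref{compare}, \eqref{total} and the area bound give $\int_{\hat M}|A|^2<\infty$. By Theorem \ref{removable}, $\Sigma$ is near $p$ a finite union of sheets through $p$. They are tangent at all their common points other than $p$. They are also tangent at $p$, since otherwise two of them would meet transversally along an arc.

So $M$ becomes a compact $H$-surface when finitely many points are added, and Lemma \ref{touch} applies at every point of $\Sigma$. This proves Claim \ref{structure}. In particular $\Sigma$ is properly almost embedded, and it is properly embedded if $H=0$.

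\begin{claim}\label{one}
If $H>0$, the convergence is $1$-sheeted away from $\Gamma$.
\end{claim}

For large $i$ the mean curvature vector of $\Sigma_i$ is nowhere zero. Call the side to which it points the \emph{front}, and the other side the \emph{back}. Define the \emph{rank} of one of the local graphs in Claim \ref{convergence} to be the number of graphs that lie behind it and converge to the same sheet. For large $i$ this does not depend on the chart: the graphs converging to a sheet are disjoint and $C^1$-close to it, so all short arcs transverse to the sheet meet them in the same order from back to front. We shall extend the rank to a locally constant function on the whole of $\Sigma_i$.

For each $p\in\Sigma$ take a cylinder $Q=D\times(-t,t)$ in the chart of Claim \ref{structure}, where $D$ is the disc or half-disc of radius $t$. Choose $t$ so small that Claim \ref{structure} describes $\Sigma$ near $\overline Q$, that $|u^\pm|<t/2$ on $\overline D$, and that $\overline Q\cap\Gamma\subset\{p\}$. Finitely many of these cylinders, with distinct centres, cover $\Sigma$. They also cover $\Sigma_i$ for large $i$.

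Fix one of them. If $p\notin\Gamma$, let $K=\overline D$. If $p\in\Gamma$, let $K$ be $\overline D$ with a small open disc about $0$ removed. In this case $p$ lies in the closure of no other cylinder of the cover. So if the removed disc is small enough and $i$ is large, every point of $\Sigma_i\cap Q$ that belongs to another cylinder lies over $K$. In both cases $K$ is connected.

Choose a point $z\in Q$ over $K$ that is strictly below the graph of $u^+$ and, if $u^-$ is present, strictly above the graph of $u^-$. For large $i$ we have $z\notin\Sigma_i$. Given $x\in\Sigma_i\cap Q$, join $z$ to a point just behind $x$ by a path in $Q$ transverse to $\Sigma_i$, and put
\[
d_Q(x)=\#\{\text{crossings from back to front}\}-\#\{\text{crossings from front to back}\}.
\]
The cylinder $Q$ is simply connected, and $\Sigma_i\cap Q$ is two-sided, closed in $Q$, and has boundary only on $\partial N$. So this intersection number does not depend on the path. Sliding the endpoint along the back of $\Sigma_i$ creates no crossings. Hence \emph{$d_Q$ is locally constant on all of $\Sigma_i\cap Q$}, whatever $\Sigma_i$ looks like near $p$.

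We now compute $d_Q$ over $K$. For large $i$, Claim \ref{convergence} shows that the part of $\Sigma_i\cap\overline Q$ over $K$ is a finite covering of $K$. Ordered by height, it splits into disjoint graphs over $K$. Those facing upwards converge to $u^+$ and pass above $z$. Those facing downwards converge to $u^-$ and pass below $z$. Thus $z$ lies in a connected gap over $K$, with all the upward graphs above it and all the downward graphs below it.

To reach a point $x$ over $K$, travel from $z$ inside this gap and then vertically. This path crosses exactly the graphs that lie behind $x$ and have the same limit as the graph through $x$, and it crosses each of them from back to front. So over $K$ the function $d_Q$ equals the rank.

In particular the functions $d_Q$ agree on overlaps, and together they define a locally constant function on $\Sigma_i$. Since $\Sigma_i$ is connected, this function is constant. It vanishes on a rearmost graph, so every graph over every $K$ has rank $0$. As the removed discs may be taken arbitrarily small, each sheet of $\Sigma\setminus\Gamma$ is the limit of exactly one graph. This proves Claim \ref{one} and the theorem.
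\end{proof}

\begin{remark}
The proof of Claim \ref{one} uses only connectedness, Hausdorff convergence and the conclusions of Claims \ref{convergence} and \ref{structure}. It applies unchanged to hypersurfaces of any dimension at least two, so it can also replace the barrier argument in \cite[\S4]{BST}.
\end{remark}

\end{document}
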